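\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=22mm]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Ass}[Thm]{Assumption}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\e}{\mathbb{E}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\herm}{\mathbb{H}_N}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pv}{\mathrm{p.v.}\!}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cD}{\mathcal{D}}

\allowdisplaybreaks

\begin{document}

\title{Lyapunov exponents and extensive chaos for matrix Langevin dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Langevin dynamics of the $N\times N$ Hermitian one-matrix model with a regular polynomial potential. We show that the upper edge of the bulk of its Lyapunov spectrum converges, as $N\to\infty$, to a constant $\Lambda$ given by a variational formula in terms of the equilibrium measure. For large $N$, all exponents are negative if $\Lambda<0$, and a positive proportion of the $N^2$ exponents is positive if $\Lambda>0$. The second case occurs for every multi-cut potential. For the quartic double well it begins strictly inside the one-cut phase.
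\end{abstract}

\section{Introduction}\label{Sec_intro}

The object of this paper is the Lyapunov spectrum $\lambda_1^N\geq\dots\geq\lambda_{N^2}^N$ of the SDE
\begin{align}\label{SDE}
\rd X(t)=-V'(X(t))\rd t+\sqrt{2/N}\rd B(t),\quad X(0)\in\herm,
\end{align}
where $\herm$ is the Euclidean space of $N\times N$ Hermitian matrices, $B$ is a standard Brownian motion in $\herm$, and $V$ is a confining polynomial, which need not be convex.

Equation \eqref{SDE} is a gradient system with additive noise. Its invariant law is the one-matrix model, with density proportional to $\exp(-N\tr V(X))$ (\cite{BIPZ,PaSh}). Its eigenvalues form a Dyson's Brownian motion in the potential $V$, and its large $N$ limit is the free diffusion of Biane and Speicher \cite{BiSp}. The Lyapunov exponents describe how nearby solutions driven by the same noise separate. The inequality $\lambda_1<0$ is the usual starting point for proving synchronization by noise (\cite{Ba,FGS}), which in turn controls the variance of numerical methods based on coupled trajectories (\cite{LPP}).

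Two general problems arise here. The first is to find the sign and the size of the top exponent of a non-convex gradient system. Flandoli, Gess and Scheutzow \cite{FGS} reduced weak synchronization of gradient systems to local stability, and left the sign undecided for general potentials. The top exponent is known to be negative in dimension one, for the rotation invariant double well, and in several regimes of small or large noise (\cite{FGS,Te}). Gess and Tsatsoulis \cite{GeTs} obtained quantitative negative bounds for small noise when the minima are non-degenerate or form spheres. In the opposite direction, Burdzy, Chen and Pal \cite{BCP} found a positive exponent for Brownian motion reflected outside a small ball in a three-dimensional torus.

The second problem goes back to Ruelle \cite{Ru}. It asks whether chaos is \emph{extensive}, that is, whether the number and the sum of the positive exponents grow in proportion to the dimension. The whole spectrum can be computed when the linearized flow has independent isotropic increments, or free increments (\cite{Ka,LJ,Ne}). For nonlinear equations with additive noise, even one positive exponent is hard to obtain; see \cite{BBP} for the Lorenz 96 model. For Hamiltonian matrix models, the large $N$ limit of the exponents has been studied numerically in \cite{GHS}.

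These results do not describe \eqref{SDE} for large $N$. The noise and the drift have the same order. The Hessian of $\tr V$ can have order $N^2$ negative eigenvalues, and its values at different times are neither independent nor commuting.

We solve both problems for \eqref{SDE}, apart from borderline cases listed in Remark \ref{Rem_left}. Let $\mu$ be the equilibrium measure of $V$, and put
\begin{align}\label{Lambda}
\Lambda:=-\inf_F\left\{\iiint\Big(\frac{F(x,y)-F(z,y)}{x-z}\Big)^2\rd\mu^{\otimes3}+\iint\frac{V'(x)-V'(y)}{x-y}F(x,y)^2\rd\mu^{\otimes2}\right\},
\end{align}
where $F$ runs over the smooth symmetric functions with $\iint F^2\rd\mu^{\otimes2}=1$. For regular $V$ we prove that $\lambda_k^N\to\Lambda$ whenever $k\to\infty$ and $k/N^2\to0$ (Theorem \ref{main_1}). The top exponent has the same limit if $\Lambda\geq0$ or if $V''$ is convex (Theorem \ref{main_2}). It follows that the dynamics is linearly stable for large $N$ if $\Lambda<0$, and extensively chaotic if $\Lambda>0$. The latter holds whenever the support of $\mu$ is disconnected (Corollary \ref{main_3}). For $V(x)=x^4/4-cx^2/2$ the support splits at $c=2$, while $\Lambda$ changes sign between $c=1.38$ and $c=1.91$ (Theorem \ref{main_4}).

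The proof starts from It\^o's formula for traces of words in $X(t)$ and in tangent vectors. At leading order these traces satisfy closed linear equations. This is in the spirit of the eigenvector moment flow of Bourgade and Yau \cite{BoYa} and of the large $N$ calculus of trace polynomials (see, e.g., \cite{DHK}). The words of length two show that $\Lambda$ is a mean square growth rate. The idea that such a rate gives the top exponent in high dimension is familiar from \cite{Ne}, and a heuristic ground state formula for random neural networks appears in \cite{SCS}. The main new step is the passage to order $N^2$ exponents. Volumes in a subspace of $\herm$ grow at rate $\Lambda$ per dimension unless the subspace is concentrated on a few rows and columns. We show that a spectral gap for the words of length four removes any such concentration (Lemma \ref{Lem_defect}).

Section \ref{Sec_model} collects the facts that we need on matrix models and Lyapunov exponents. Section \ref{Sec_op} studies the operators behind \eqref{Lambda} and gives It\^o's formula for traces. The main results are stated and proved in Section \ref{Sec_main}.

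\subsection*{Notations}
The inner product of $\herm$ is $\langle u,v\rangle=\tr(uv)$, and $(e_a)$ is an orthonormal basis. For any matrix $M$, $|M|$ is its Hilbert--Schmidt norm and $\|M\|$ its operator norm. The trace of an operator on $\herm$ is written $\Tr$. Once $X\in\herm$ is given, $x_1,\dots,x_N$ are its eigenvalues, $\mu_X$ is their empirical measure, and $v_{ij}$ are the entries of $v$ in an eigenbasis of $X$. Divided differences are written $f^{[1]}(x,y)$ and $f^{[2]}(x,y,z)$, and $W:=(V')^{[1]}$. The semicircle law on $[-2,2]$ is $\sigma$, and $U_n(2\cos\theta)=\sin((n+1)\theta)/\sin\theta$ are its orthonormal polynomials. Constants $C$ depend only on $V$, and constants $C_T$ only on $V$ and $T$. They may change from line to line.

\section{Matrix models and Examples}\label{Sec_model}

\subsection{Equilibrium measures}

Throughout the paper, $V$ is a real polynomial of even degree $p\geq4$ with positive leading coefficient. Its equilibrium measure $\mu$ is the probability measure that minimizes the energy
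\begin{align}\label{energy}
\int V\rd\nu-\iint\log|x-y|\,\nu(\mathrm{d}x)\nu(\mathrm{d}y).
\end{align}
Its support $S$ is a finite union of disjoint intervals $S_j=m_j+a_j[-2,2]$, called the cuts. The function $V(x)-2\int\log|x-y|\,\mu(\mathrm{d}y)$ is constant on $S$. We always impose the following standard condition.

\begin{Ass}\label{Ass_reg}
The potential $V$ is regular, that is,
\begin{itemize}
\item[(i)] the restriction of $\mu$ to $S_j$ is the image of $h_j\sigma$ under $u\mapsto m_j+a_ju$, where $h_j$ is smooth and strictly positive on $[-2,2]$;
\item[(ii)] the function $V(x)-2\int\log|x-y|\,\mu(\mathrm{d}y)$ is strictly larger outside $S$ than on $S$.
\end{itemize}
\end{Ass}

This condition is generic: $tV$ is regular for all but countably many $t>0$ (\cite{KuMc}). The density of $\mu$ is H\"older continuous, so
\begin{align}\label{EL}
V'(x)=2\,\pv\int\frac{\mu(\mathrm{d}z)}{x-z}\quad\text{for every }x\in S.
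\end{align}
We use the following known facts. Here $d_{\mathrm{BL}}$ is the bounded Lipschitz distance.

\begin{Thm}[\cite{BoGu}, \cite{Jo}, Chapter 11 in \cite{PaSh}]\label{Thm_static}
Let $X$ have density proportional to $\exp(-N\tr V(X))$ on $\herm$. Then $d_{\mathrm{BL}}(\mu_X,\mu)$ and $\max_i\operatorname{dist}(x_i,S)$ tend to $0$ in probability as $N\to\infty$, and $\sup_N\e[\|X\|^q]<\infty$ for every $q>0$.
\end{Thm}

Define
\begin{align*}
\omega(X):=d_{\mathrm{BL}}(\mu_X,\mu)+(1+\|X\|^p)\max_i\operatorname{dist}(x_i,S),\qquad\omega_N:=\e[\omega(X)^2]^{1/2}.
\end{align*}
Theorem \ref{Thm_static} shows that $\omega_N\to0$.

\subsection{Lyapunov exponents}

The differential of $X\mapsto V'(X)$ multiplies the entry $v_{ij}$ by $W(x_i,x_j)$. Since $W\geq\min V''$, the drift of \eqref{SDE} is one-sided Lipschitz. Hence \eqref{SDE} has a unique global strong solution. The law in Theorem \ref{Thm_static} is invariant and ergodic. We always give $X(0)$ this law, and we work with a filtration $(\mathscr{F}_t)$ for which $X$ is adapted and $B$ is a Brownian motion.

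Let $J(t)$ be the derivative of $X(t)$ with respect to $X(0)$. Thus $v(t)=J(t)v$ solves the linear equation whose right-hand side has entries $-W(x_i,x_j)v(t)_{ij}$ in an eigenbasis of $X(t)$. In particular,
\begin{align}\label{J_bound}
\|J(t)\|\leq e^{Ct},\qquad\log\|J(t)^{-1}\|\leq C\int_0^t(1+\|X(s)\|^p)\rd s.
\end{align}
The multiplicative ergodic theorem (see \cite{Ar}) gives deterministic exponents $\lambda_1^N\geq\dots\geq\lambda_{N^2}^N$, and $|\lambda_k^N|\leq C$ by \eqref{J_bound}. Let $P$ be a uniformly distributed $k$-dimensional subspace of $\herm$, independent of $X$. We may take it to be $\mathscr{F}_0$-measurable. If $\det(J(t)|_P)$ denotes the factor by which $J(t)$ multiplies volumes in $P$, then
\begin{align}\label{MET}
\lim_{t\to\infty}\frac1t\log\det(J(t)|_P)=\lambda_1^N+\dots+\lambda_k^N
\end{align}
almost surely. By \eqref{J_bound} the convergence also holds in $L^1$.

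\subsection{Examples}\label{subsec_ex}

The basic example is the quartic potential $V_c(x)=x^4/4-cx^2/2$. It is a double well for $c>0$, and it is regular for every $c\neq2$ (see \cite{BlIt,BIPZ}).

\subsubsection*{One-cut phase}
Let $c<2$, and define $a\in(0,1)$ and $b>0$ by $3a^4-ca^2=1$ and $b^2=a^{-4}-1$. Then
\begin{align}\label{quartic}
S=a[-2,2],\qquad h(u)=a^4(u^2+b^2),\qquad c=\frac{2-b^2}{\sqrt{1+b^2}}.
\end{align}
The last expression is decreasing in $b$.

\subsubsection*{Two-cut phase}
Let $c>2$. Then $S=\{x~;~|x^2-c|\leq2\}$ consists of two intervals, and the density of $\mu$ is $(2\pi)^{-1}|x|\sqrt{4-(x^2-c)^2}$.

\section{Limiting operators and It\^o's formula}\label{Sec_op}

\subsection{The operators $L_m$}

For a smooth function $f$ we put
\begin{align}\label{def_A}
Af(x):=2\int f^{[2]}(x,x,z)\,\mu(\mathrm{d}z)-V'(x)f'(x).
\end{align}
This is the generator of the stationary free diffusion of \cite{BiSp}. By \eqref{EL} and symmetrization, for $f,g\in C^\infty(S)$ and $x\in S$,
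\begin{align}\label{A_jump}
Af(x)=2\,\pv\int\frac{f(z)-f(x)}{(x-z)^2}\,\mu(\mathrm{d}z),\qquad-\int gAf\rd\mu=\iint f^{[1]}g^{[1]}\rd\mu^{\otimes2}.
\end{align}
For $m\in\{1,2,4\}$ and functions of $(y_1,\dots,y_m)$, we define
\begin{align*}
L_m:=\sum_{l=1}^m\big(A_l-W(y_l,y_{l+1})\big),\qquad y_{m+1}:=y_1,
\end{align*}
where $A_l$ is $A$ acting on the variable $y_l$. Thus $L_1=A-V''$ and $L_2=A_1+A_2-2W$.

Let $A_\sigma$ be the operator \eqref{def_A} for $\mu=\sigma$ and $V'(x)=x$. It is well known that $A_\sigma U_n=-nU_n$ (see, e.g., \cite{LePo}). Indeed, the function $f(x)=(1-sx+s^2)^{-1}=\sum_ns^nU_n(x)$ satisfies $f^{[2]}(x,x,z)=s^2f(x)^2f(z)$, and so $A_\sigma f=(2s^2-sx)f^2=-s\partial_sf$. If we identify $S_j$ with $[-2,2]$, then \eqref{A_jump} gives
\begin{align}\label{A_cut}
Af=a_j^{-2}\big(A_\sigma(h_jf)-fA_\sigma h_j\big)+2\int_{S\setminus S_j}\frac{f(z)-f(\cdot)}{(\cdot-z)^2}\,\mu(\mathrm{d}z)\quad\text{on }S_j.
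\end{align}

\begin{Lem}\label{Lem_spec}
The operator $L_m$ is essentially self-adjoint on $C^\infty(S^m)\subset L^2(\mu^{\otimes m})$. It is bounded above and has compact resolvent. Denote its largest eigenvalue by $m\gamma_m$.
\begin{itemize}
\item[(i)] The eigenfunctions are smooth, and their linear span is dense in $C(S^m)$.
\item[(ii)] For $F\in C^\infty(S^m)$, the map $t\mapsto e^{tL_m}F$ is continuously differentiable from $[0,\infty)$ to $C^\infty(S^m)$, and $e^{-m\gamma_mt}e^{tL_m}F$ stays bounded in $C^\infty(S^m)$.
\item[(iii)] The eigenvalue $m\gamma_m$ is simple, and it has an eigenfunction that is strictly positive on $S^m$.
\end{itemize}
\end{Lem}

\begin{proof}
On each product of cuts, expand a function in the basis $U_{n_1}\otimes\dots\otimes U_{n_m}$. Let $H_m^s$, $s=0,1,\dots$, be the space of functions whose coefficients are square summable with weight $(1+n_1+\dots+n_m)^{2s}$. The substitution $f\mapsto f(2\cos\theta)\sin\theta$, made in each variable, identifies each component of $H_m^s$ with the functions that are odd in every variable in the Sobolev space of order $s$ on the torus. Hence multiplication by a smooth function is bounded on $H_m^s$. Each derivative of $U_n$ grows at most polynomially in $n$, so $\bigcap_sH_m^s=C^\infty(S^m)$, with the same topology.

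By \eqref{A_cut}, $A$ is the sum of the operator $f\mapsto a_j^{-2}A_\sigma(h_jf)$ and of an operator that is bounded on every $H_1^s$. The first one is self-adjoint in $L^2(\mu)$ on the domain $H_1^1$. Together with \eqref{A_jump}, this shows that $A$ is self-adjoint and non-positive on $H_1^1$. If $f\in H_1^1\cap H_1^s$ and $Af\in H_1^s$, then $A_\sigma(h_jf)\in H_1^s$, and so $f\in H_1^{s+1}$. By induction, the domain of $A^s$ is $H_1^s$, with equivalent norms.

The operators $A_l$ commute and are non-positive. Hence the domain of $(\sum_lA_l)^s$ is the intersection of the domains of the $A_l^s$, which is $H_m^s$. Adding a smooth potential does not change these domains. Thus $L_m^s$ has domain $H_m^s$, with equivalent norms. Since $H_m^1$ embeds compactly in $H_m^0$, the spectral theorem gives all the assertions except (iii).

Let $F\geq0$ belong to the top eigenspace, and suppose that $F(y)=0$ at some $y\in S^m$. By \eqref{A_jump}, the numbers $A_lF(y)$ are non-negative, and their sum is zero. Hence $F$ vanishes at each point that differs from $y$ in one coordinate. Repeating this argument gives $F\equiv0$.

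Now let $F$ be any real top eigenfunction. Replacing $F$ by $(F^2+\varepsilon^2)^{1/2}$ does not increase the absolute value of any divided difference. Letting $\varepsilon\to0$, we see that $|F|$ also lies in the top eigenspace. Each of $|F|\pm F$ is therefore either identically zero or strictly positive, so $F$ has a strict sign. Two such functions cannot be orthogonal, which proves (iii).
\end{proof}

Let $\Phi>0$ be the top eigenfunction of $L_2$. It is symmetric, because the eigenvalue is simple. By \eqref{A_jump}, the constant in \eqref{Lambda} is $\Lambda=\gamma_2$, and so
\begin{align*}
L_2\Phi=2\Lambda\Phi\quad\text{on }S^2.
\end{align*}

\subsection{Comparison of the top eigenvalues}

\begin{Lem}\label{Lem_comp}
\begin{itemize}
\item[(i)] $\delta:=4(\Lambda-\gamma_4)$ is strictly positive.
\item[(ii)] $\gamma_1\leq0$. If $S$ is connected, then $\gamma_1<0$.
\item[(iii)] If $V''$ is convex, then $\gamma_1\leq\Lambda$.
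\item[(iv)] If $S$ is disconnected, then $\Lambda>0$.
\end{itemize}
\end{Lem}

\begin{proof}
(i) We have $L_4=\frac12\sum_{l=1}^4L_2^{(l,l+1)}$, where $L_2^{(l,l+1)}$ acts on $(y_l,y_{l+1})$ and is bounded above by $2\Lambda$. Hence $\gamma_4\leq\Lambda$. Suppose that equality holds. Then the top eigenfunction of $L_4$, as a function of any two consecutive variables, is a multiple of $\Phi$. It is therefore proportional both to $\Phi(y_1,y_2)\Phi(y_3,y_4)$ and to $\Phi(y_2,y_3)\Phi(y_4,y_1)$. Fixing $y_3$ and $y_4$, we get $\Phi(x,y)=\varphi(x)\psi(y)$ with $\varphi,\psi>0$. Thus
\begin{align*}
2W(x,y)=\frac{A\varphi(x)}{\varphi(x)}+\frac{A\psi(y)}{\psi(y)}-2\Lambda,
\end{align*}
and $\partial_x\partial_yW=0$ on $S^2$. This is impossible, because the polynomial $W$ contains the monomial $xy^{p-3}$.

(ii) For $f\in C^\infty(S)$, the quantity $-\int fL_1f\rd\mu=\iint(f^{[1]})^2\rd\mu^{\otimes2}+\int V''f^2\rd\mu$ is the second derivative at $t=0$ of the energy \eqref{energy} of the image of $\mu$ under $x\mapsto x+tf(x)$. It is non-negative, so $\gamma_1\leq0$.

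Suppose that $S=m_1+a[-2,2]$, and write $h=h_1$. By \eqref{EL},
\begin{align*}
aV'(m_1+au)=uh(u)-2\int h^{[1]}(u,z)\,\sigma(\mathrm{d}z).
\end{align*}
Differentiation gives $a^2V''=h-A_\sigma h$, and then \eqref{A_cut} gives
\begin{align}\label{L1_onecut}
a^2L_1f=(A_\sigma-1)(hf).
\end{align}
Hence $-a^2\int fL_1f\rd\mu\geq\int h^2f^2\rd\sigma\geq(\min h)\int f^2\rd\mu$.

(iii) The number $W(x,y)$ is the mean of $V''$ between $x$ and $y$, so $2W(x,y)\leq V''(x)+V''(y)$. It suffices to test $L_2$ on $f\otimes f$, where $f$ is the top eigenfunction of $L_1$.

(iv) By \eqref{EL}, $W(x,y)=-2\,\pv\int(x-z)^{-1}(y-z)^{-1}\mu(\mathrm{d}z)$ for distinct $x,y\in S$. Combining this with \eqref{A_jump} and completing a square, we get
\begin{align*}
L_2F(x,y)=2\,\pv\int\frac{(z-y)^2F(z,y)+(x-z)^2F(x,z)-(x-y)^2F(x,y)}{(x-z)^2(y-z)^2}\,\mu(\mathrm{d}z).
\end{align*}
Fix a gap between two cuts. Let $\chi(x,y)$ be $1$ if $x$ and $y$ lie on opposite sides of it, and $0$ otherwise. The function $F=\chi(x,y)/(x-y)^2$ is smooth on $S^2$, and for this function the numerator is $\chi(z,y)+\chi(x,z)-\chi(x,y)$. It vanishes if $\chi(x,y)=1$, and it equals $2\chi(x,z)$ if $\chi(x,y)=0$. Hence $L_2F$ is non-negative and not identically zero. Therefore
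\begin{align*}
2\Lambda\iint\Phi F\rd\mu^{\otimes2}=\iint\Phi\,L_2F\rd\mu^{\otimes2}>0,
\end{align*}
which gives $\Lambda>0$.
\end{proof}

\subsection{It\^o's formula for traces}

Fix a period larger than the diameter of $S$, and let $\mathcal{P}_m$ be the space of smooth functions on $\real^m$ with this period in each variable. Seeley's extension \cite{Se}, applied in each variable and followed by a cut-off, gives a continuous linear extension map $C^\infty(S^m)\to\mathcal{P}_m$. We choose it so that $1$ extends to $1$. For $\Phi$ we fix a symmetric extension with $c_0\leq\Phi\leq c_0^{-1}$, where $c_0>0$. For $F=\sum_s\widehat F(s)e^{\mathrm{i}s\cdot y}\in\mathcal{P}_m$ we put $\|F\|_*:=\sum_s(1+|s|^2)|\widehat F(s)|$.

For a function $F$ on $\real^m$ and $X,v_1,\dots,v_m\in\herm$, define
\begin{align*}
Q_F(X;v_1,\dots,v_m):=\sum_{i_1,\dots,i_m}F(x_{i_1},\dots,x_{i_m})(v_1)_{i_1i_2}(v_2)_{i_2i_3}\cdots(v_m)_{i_mi_1}.
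\end{align*}
If $F=f_1\otimes\dots\otimes f_m$, then $Q_F=\tr(f_1(X)v_1\cdots f_m(X)v_m)$. Let $\partial_a$ be the derivative with respect to $X$ in the direction $e_a$. For such a product we also define
\begin{align*}
Z_F:=\sum_{l<l'}\sum_a\tr\big(\cdots\partial_a[f_l(X)]\,v_l\cdots\partial_a[f_{l'}(X)]\,v_{l'}\cdots\big),
\end{align*}
and we extend this definition to $\mathcal{P}_m$ by Fourier series. Note that $Z_F=0$ if $m=1$.

We will use Duhamel's formula
\begin{align*}
\partial_ae^{\mathrm{i}sX}=\mathrm{i}s\int_0^1e^{\mathrm{i}\theta sX}e_ae^{\mathrm{i}(1-\theta)sX}\rd\theta,
\end{align*}
and the identity $\sum_a(e_a)_{ij}(e_a)_{ln}=\delta_{in}\delta_{jl}$. The latter implies, for complex matrices $M$ and $M'$,
\begin{align}\label{basis}
\sum_a\tr(e_aMe_aM')=\tr M\tr M',\qquad\sum_a|\tr(e_aM)|^2=|M|^2.
\end{align}
It follows that $Q_F$ is smooth in $X$ for $F\in\mathcal{P}_m$. Moreover, $Q_F$, $\partial_aQ_F$ and $Z_F$ are integrals of the following expressions, against complex measures that depend only on $F$ and have total variation at most $C\|F\|_*$. The letters $u_l$ stand for unitary matrices of the form $e^{\mathrm{i}sX}$.
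\begin{itemize}
\item[(R1)] For $Q_F$: the trace of the cyclic word $u_1v_1\cdots u_mv_m$.
\item[(R2)] For $\partial_aQ_F$: the same trace, with one $u_l$ replaced by $u_le_au_l'$.
\item[(R3)] For $Z_F$: the product of the two traces obtained by cutting the cyclic word inside two different factors $u_l$ and $u_{l'}$.
\end{itemize}
For $m=2$, the identity $(\partial_af(X))_{ij}=f^{[1]}(x_i,x_j)(e_a)_{ij}$ also gives
\begin{align}\label{Gamma}
Z_\Phi(X;v,w)=\sum_{i,j}\Gamma(x_i,x_j)v_{ii}w_{jj},\qquad\Gamma(x,y):=\frac{\Phi(x,x)-2\Phi(x,y)+\Phi(y,y)}{(x-y)^2}.
\end{align}
The function $\Gamma$ is an average of $\partial_1\partial_2\Phi$, so it is bounded and Lipschitz.

\begin{Lem}\label{Lem_Ito}
Let $F,G\in\mathcal{P}_m$ satisfy $G=L_mF$ on $S^m$. Evaluate all functionals at $X(t)$ and $J(t)v_1,\dots,J(t)v_m$, where the $v_l$ are bounded and $\mathscr{F}_0$-measurable. Then
\begin{align*}
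\rd Q_F=\Big(Q_G+Q_\Xi+\frac2NZ_F\Big)\rd t+\sqrt{\frac2N}\sum_a\partial_aQ_F\,\langle e_a,\mathrm{d}B(t)\rangle.
\end{align*}
Here $\Xi$ is a function that depends on $X(t)$ and satisfies $|\Xi|\leq C(\|F\|_{C^3}+\|G\|_{C^1})\,\omega(X(t))$ at all $m$-tuples of eigenvalues of $X(t)$. The stochastic integral is a martingale.
\end{Lem}

\begin{proof}
Let $A^X$ and $L_m^X$ be defined as $A$ and $L_m$, with $\mu_X$ in place of $\mu$ in \eqref{def_A}. Since
\begin{align*}
(\partial_a^2f(X))_{ij}=2\sum_lf^{[2]}(x_i,x_l,x_j)(e_a)_{il}(e_a)_{lj},
\end{align*}
the generator of \eqref{SDE} sends $f(X)$ to $(A^Xf)(X)$. Differentiating $J(t)v_l$ in time multiplies $F$ by $-W(y_l,y_{l+1})$. It\^o's formula now gives the stated identity, with $\Xi=L_m^XF-G$, first for products of exponentials and then by Fourier series.

The function $z\mapsto f^{[2]}(x,x,z)$ has bounded Lipschitz norm at most $C\|f\|_{C^3}$. Hence $|L_m^XF-L_mF|\leq C\|F\|_{C^3}d_{\mathrm{BL}}(\mu_X,\mu)$ on $\real^m$. The function $L_mF-G$ vanishes on $S^m$, and its gradient at $y$ is at most $C(\|F\|_{C^3}+\|G\|_{C^1})(1+|y|^p)$. This proves the bound on $\Xi$. By (R2) and \eqref{J_bound}, the stochastic integrand is bounded on finite time intervals.
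\end{proof}

\section{Lyapunov exponents for large matrices}\label{Sec_main}

\subsection{The upper edge of the Lyapunov spectrum}

Our first result identifies $\Lambda$ as the upper edge of the bulk of the Lyapunov spectrum.

\begin{Thm}\label{main_1}
Suppose that Assumption \ref{Ass_reg} holds. There exists $C>0$ such that for all $N$ and all $1\leq k\leq N^2$,
\begin{align*}
|\lambda_k^N-\Lambda|\leq C\left\{k^{-1/4}+\Big(\frac{k}{N^2}\Big)^{1/8}+\omega_N^{1/4}\right\}.
\end{align*}
In particular, $\lambda_k^N\to\Lambda$ if $k\to\infty$ and $k/N^2\to0$.
\end{Thm}

The first few exponents may also feel the perturbations that commute with $X$. These are governed by $L_1$.

\begin{Thm}\label{main_2}
Suppose that Assumption \ref{Ass_reg} holds. Then
\begin{align*}
\Lambda\leq\liminf_{N\to\infty}\lambda_1^N\leq\limsup_{N\to\infty}\lambda_1^N\leq\max\{\Lambda,\gamma_1\}.
\end{align*}
In particular, $\lambda_1^N\to\Lambda$ if $\Lambda\geq0$ or if $V''$ is convex.
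\end{Thm}

\subsection{Stability and extensive chaos}

The two theorems give the following alternative.

\begin{Cor}\label{main_3}
Suppose that Assumption \ref{Ass_reg} holds.
\begin{itemize}
\item[(i)] If $\Lambda<0$, then $\limsup_N\lambda_1^N<0$.
\item[(ii)] If $\Lambda>0$, then there exists $\theta>0$ such that $\lambda_k^N\geq\Lambda/2$ for all large $N$ and all $k\leq\theta N^2$. Hence the number and the sum of the positive exponents are both of exact order $N^2$.
\item[(iii)] If $S$ is disconnected, then case (ii) holds.
\end{itemize}
\end{Cor}

The converse of (iii) is false, as the quartic model shows.

\begin{Thm}\label{main_4}
Let $V(x)=x^4/4-cx^2/2$ with $c\neq2$. Then $\lambda_1^N\to\Lambda$. Moreover, $\Lambda<0$ if $c\leq1.38$, and $\Lambda>0$ if $c\geq1.91$.
\end{Thm}

\begin{Rem}\label{Rem_left}
\begin{itemize}
\item[(i)] The vector-valued double well, with drift $x-|x|^2x$, synchronizes in every dimension and for every noise intensity (\cite{FGS}). Theorem \ref{main_4} shows that the matrix-valued double well behaves very differently.
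\item[(ii)] Integration by parts gives $\sum_k\lambda_k^N=-N\e[|V'(X(0))|^2]<0$. So the term containing $k/N^2$ in Theorem \ref{main_1} cannot be dropped when $\Lambda>0$.
\item[(iii)] We do not treat singular potentials, such as $V_2$, and we do not decide the sign of $\lambda_1^N$ when $\Lambda=0$. If $\Lambda<\gamma_1$, we prove that $\lambda_1^N$ is negative for large $N$, but we do not identify its limit.
\end{itemize}
\end{Rem}

\subsection{Proof of main results}

We first introduce a measure of concentration on few rows and columns. For a finite family $\bv=(v_\alpha)$ in $\herm$, put
\begin{align*}
K_\bv:=\sum_\alpha\langle v_\alpha,\cdot\,\rangle v_\alpha,\qquad\rho(\bv):=\sum_\alpha v_\alpha^2,\qquad r(\bv):=\frac1N|\rho(\bv)|^2.
\end{align*}
The matrix $\rho(\bv)=\sum_ae_aK_\bv(e_a)$ depends linearly on the operator $K_\bv$. This linear map preserves positivity and sends $\Id$ to $N\Id$. Also $\tr\rho(\bv)=\Tr K_\bv$. Hence
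\begin{align}\label{r_basic}
r(\bv)\leq\|K_\bv\|\Tr K_\bv,\qquad\text{and}\qquad r(\bv)\leq s^2r(\mathbf{w})\ \text{ if }K_\bv\leq sK_{\mathbf{w}}.
\end{align}
For a subspace $P$, let $\Pi_P$ be the orthogonal projection onto $P$, and let $r(P)$ be the value of $r$ on an orthonormal basis of $P$. Then $r(P)\leq\dim P$.

We measure tangent vectors at $X$ with the inner product $q_X(v,w):=Q_\Phi(X;v,w)$. It satisfies $c_0|v|^2\leq q_X(v,v)\leq c_0^{-1}|v|^2$. Therefore, if $\bv$ is a $q_X$-orthonormal basis of $P$, then
\begin{align}\label{K_Pi}
c_0\Pi_P\leq K_\bv\leq c_0^{-1}\Pi_P.
\end{align}

Fix $1\leq k\leq N^2$, and put
\begin{align*}
\eta:=\Big(\frac{\sqrt k}{N}+\omega_N\Big)^{1/2}+k^{-1/2}.
\end{align*}
Note that $\eta\leq C$. In the next two lemmas, $\bv=(v_1,\dots,v_k)$ is an $\mathscr{F}_0$-measurable family with $\|K_\bv\|\leq c_0^{-1}$, and $v_\alpha(t):=e^{-\Lambda t}J(t)v_\alpha$. By \eqref{J_bound} and \eqref{r_basic}, for $t\leq T$,
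\begin{align}\label{apriori}
\|K_{\bv(t)}\|\leq C_T,\qquad\Tr K_{\bv(t)}+\Tr K_{\bv(t)}^2+r(\bv(t))\leq C_Tk.
\end{align}
Zero vectors are allowed, so the first lemma also applies to subfamilies.

\begin{Lem}\label{Lem_decay}
For $0\leq t\leq T$, it holds that $\e[r(\bv(t))]\leq Ce^{-\delta t}\e[r(\bv)]+C_T\eta^2k$.
\end{Lem}

\begin{proof}
For a function $F$ on $\real^4$, put $R_F:=N^{-1}\sum_{\alpha,\beta}Q_F(X;v_\alpha,v_\alpha,v_\beta,v_\beta)$. Then $R_1=r(\bv)$. We need three deterministic estimates.

First, for a unitary matrix $u$,
\begin{align}\label{vuv}
\Big|\sum_\alpha v_\alpha uv_\alpha\Big|^2=\sum_{\alpha,\beta}\tr(u^*v_\beta v_\alpha u\,v_\alpha v_\beta)\leq\sum_{\alpha,\beta}|v_\alpha v_\beta|^2=|\rho(\bv)|^2.
\end{align}
By (R1), this gives
\begin{align}\label{est_1}
|R_F|\leq C\|F\|_*\,r(\bv),\quad F\in\mathcal{P}_4.
\end{align}

Second, put $\kappa_{ijl}:=\sum_\alpha(v_\alpha)_{ij}(v_\alpha)_{jl}$. Then $R_\Xi=N^{-1}\sum_{i,j,l,n}\Xi(x_i,x_j,x_l,x_n)\kappa_{ijl}\kappa_{lni}$, and
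\begin{align*}
\sum_{i,j,l}|\kappa_{ijl}|^2\leq\sum_{i,j,j',l}\Big|\sum_\alpha(v_\alpha)_{ij}(v_\alpha)_{j'l}\Big|^2=\sum_{\alpha,\beta}\langle v_\alpha,v_\beta\rangle^2=\Tr K_\bv^2.
\end{align*}
Using $2|\kappa_{ijl}\kappa_{lni}|\leq|\kappa_{ijl}|^2+|\kappa_{lni}|^2$, we obtain
\begin{align}\label{est_2}
|R_\Xi|\leq\max_{i,j,l,n}|\Xi(x_i,x_j,x_l,x_n)|\,\Tr K_\bv^2.
\end{align}

Third, consider the products in (R3) for the word $u_1v_\alpha u_2v_\alpha u_3v_\beta u_4v_\beta$. If the two cuts are opposite, then each trace contains two vectors, and the product is at most $|v_\alpha|^2|v_\beta|^2$ in modulus. If they are adjacent, then one trace contains a single vector, say $v_\alpha$, and is at most $\sqrt N|v_\alpha|$. The other trace contains $v_\alpha$ and $v_\beta u_4v_\beta$. By \eqref{vuv}, its sum over $\beta$ is at most $|v_\alpha||\rho(\bv)|$. Hence
\begin{align}\label{est_3}
\frac1{N^2}\Big|\sum_{\alpha,\beta}Z_F(X;v_\alpha,v_\alpha,v_\beta,v_\beta)\Big|\leq C\|F\|_*\left\{\frac{(\Tr K_\bv)^2}{N^2}+\frac{\sqrt{r(\bv)}\,\Tr K_\bv}{N}\right\}.
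\end{align}

Now let $F_t\in\mathcal{P}_4$ be the extension of $e^{t(L_4-4\Lambda)}1$. By Lemma \ref{Lem_spec} (ii), $\|F_t\|_*\leq Ce^{-\delta t}$, and $F_t$ and $\partial_tF_t$ are bounded in $\mathcal{P}_4$. On $S^4$ we have $\partial_tF_t+4\Lambda F_t=L_4F_t$. Apply Lemma \ref{Lem_Ito} to the process $R_{F_{t-s}}$, $0\leq s\leq t$, evaluated at $X(s)$ and $\bv(s)$. The term $Q_G$ is cancelled by the time derivatives of $F_{t-s}$ and of $e^{-4\Lambda s}$. By \eqref{est_2}, \eqref{est_3} and \eqref{apriori}, the remaining drift is at most
\begin{align*}
C_T\Big(k\,\omega(X(s))+\frac{k^2}{N^2}+\frac{k^{3/2}}{N}\Big).
\end{align*}
Its expectation is at most $C_T\eta^2k$. The process equals $r(\bv(t))$ at $s=t$, and by \eqref{est_1} it is at most $Ce^{-\delta t}r(\bv)$ in modulus at $s=0$.
\end{proof}

For a set $I\subset\{1,\dots,k\}$, let $\bv_I$ be the corresponding subfamily. For a $k\times k$ matrix $M$, let $M_{II'}$ be its block with rows in $I$ and columns in $I'$.

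\begin{Lem}\label{Lem_Gram}
Suppose that $\bv$ is $q_{X(0)}$-orthonormal, and let $Y$ be the Gram matrix of $\bv(T)$ for $q_{X(T)}$. Then $Y=\Id+M+D$ with real symmetric matrices $M$ and $D$ such that $\e[M|\mathscr{F}_0]=0$ and $\e[|D|^2]\leq C_T\eta^2k$. For all $\mathscr{F}_0$-measurable sets $I$ and $I'$,
\begin{align*}
\e[|M_{II'}|^2]\leq C\sqrt{\e[r(\bv_I)]\,\e[r(\bv_{I'})]}+C_T\eta k.
\end{align*}
\end{Lem}

\begin{proof}
Apply Lemma \ref{Lem_Ito} with $F=\Phi$ and $G=2\Lambda\Phi$ to $q_{X(t)}(v_\alpha(t),v_\beta(t))$. Let $M$ be the martingale part at time $T$, and let $D$ be the integral of the drift.

The drift is the matrix of the bilinear form $Q_\Xi+2N^{-1}Z_\Phi$ on the family $\bv(t)$. The form $Q_\Xi$ has operator norm at most $C\omega(X(t))$. By \eqref{Gamma}, the form $N^{-1}Z_\Phi$ has Hilbert--Schmidt norm at most $\sup|\Gamma|$. By \eqref{apriori}, the drift therefore has Hilbert--Schmidt norm at most $C_T(\sqrt k\,\omega(X(t))+1)$. This gives the bound on $D$.

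For unitary matrices $u,u',u''$, \eqref{basis} gives
\begin{align*}
\sum_{\alpha\in I,\,\beta\in I'}\sum_a|\tr(e_au'v_\alpha uv_\beta u'')|^2=\tr\big(\rho(\bv_I)u\rho(\bv_{I'})u^*\big)\leq N\sqrt{r(\bv_I)r(\bv_{I'})}.
\end{align*}
By (R2), It\^o's isometry and the Cauchy--Schwarz inequality,
\begin{align*}
\e[|M_{II'}|^2]\leq C\int_0^T\sqrt{\e[r(\bv_I(t))]\,\e[r(\bv_{I'}(t))]}\rd t.
\end{align*}
We conclude by Lemma \ref{Lem_decay} and the bounds $r(\bv_I),r(\bv_{I'})\leq Ck$. The first constant does not depend on $T$ because $\delta>0$.
\end{proof}

Lemma \ref{Lem_decay} controls $r$ on the image of a basis, but not on the image subspace, since $Y$ may have small eigenvalues. We therefore allow some dimensions to be discarded. For $\Theta\geq1$, define the \emph{defect} of a $k$-dimensional subspace $P$ by
\begin{align*}
\cD(P):=\min\{k-\dim G+\Theta\,r(G)~;~G\text{ is a subspace of }P\}.
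\end{align*}
The choice $G=\{0\}$ gives $\cD(P)\leq k$. Splitting $P$ into $G$ and its orthogonal complement gives $r(P)\leq2r(G)+2(k-\dim G)$, and so
\begin{align}\label{r_D}
r(P)\leq2\cD(P).
\end{align}

\begin{Lem}\label{Lem_defect}
There exist $\Theta\geq1$, $T>0$ and $\varepsilon>0$, depending only on $V$, such that for every $\mathscr{F}_0$-measurable $k$-dimensional subspace $P$,
\begin{align*}
\e[\cD(J(T)P)]\leq(1-\varepsilon)\e[\cD(P)]+C\eta k.
\end{align*}
\end{Lem}

\begin{proof}
Choose measurably a minimizer $G$ in the definition of $\cD(P)$. Take a $q_{X(0)}$-orthonormal basis $\bv$ of $P$ and a set $I$ such that $\bv_I$ spans $G$. Let $I'$ be the complement of $I$, and put $d:=\e[\#I']$ and $g:=\e[r(G)]$. Then $\e[\cD(P)]=d+\Theta g$.

By \eqref{r_basic} and \eqref{K_Pi}, $\e[r(\bv_I)]\leq Cg$ and $\e[r(\bv_{I'})]\leq Cd$. Lemma \ref{Lem_Gram} gives a constant $C_1\geq1$, independent of $T$ and $\Theta$, such that
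\begin{align}\label{blocks}
\begin{aligned}
\e[|M_{I'I'}|^2]&\leq C_1d+C_T\eta k,\\
\e[|M_{II}|^2+2|M_{II'}|^2]&\leq C_1(g+\sqrt{dg})+C_T\eta k.
\end{aligned}
\end{align}

We first count the small eigenvalues of $Y$. Let $Y_0$ be the block diagonal matrix with blocks $\Id$ and $\Id+M_{I'I'}$, and let $n_0$ be the number of its eigenvalues below $1/2$. Then $(C_1+1/2)^2n_0\leq|C_1\Id-M_{I'I'}|^2$. Since $\e[\tr M_{I'I'}]=0$, we get
\begin{align*}
\e[n_0]\leq\frac{C_1^2+C_1}{(C_1+1/2)^2}\,d+C_T\eta k=(1-3\varepsilon)d+C_T\eta k,\qquad\varepsilon:=\frac1{3(2C_1+1)^2}.
\end{align*}
Let $n$ be the number of eigenvalues of $Y$ below $1/4$. The Hoffman--Wielandt inequality gives $n\leq n_0+16|Y-Y_0|^2$. By \eqref{blocks}, the bound on $D$ and Young's inequality, there is a constant $C_2$, independent of $T$ and $\Theta$, such that
\begin{align}\label{n_bound}
\e[n]\leq(1-2\varepsilon)d+C_2g+C_T\eta k.
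\end{align}

Next we construct a good subspace of $J(T)P$. Diagonalize $Y$ by an orthogonal matrix, and apply the same matrix to the family $\bv(T)$. This gives a $q_{X(T)}$-orthogonal basis $\mathbf{w}$ of $J(T)P$ with $K_{\mathbf{w}}=K_{\bv(T)}$. The squared lengths of its vectors are the eigenvalues of $Y$. Let $G'$ be spanned by the vectors of squared length at least $1/4$. Then $\dim G'=k-n$, and \eqref{K_Pi} gives $\Pi_{G'}\leq4c_0^{-1}K_{\bv(T)}$. Since $r(\bv)\leq2r(\bv_I)+2r(\bv_{I'})$, it follows from \eqref{r_basic} and Lemma \ref{Lem_decay} that
\begin{align}\label{G_bound}
\e[r(G')]\leq C_3e^{-\delta T}(d+g)+C_T\eta k,
\end{align}
where $C_3$ is independent of $T$ and $\Theta$.

Take $\Theta:=2(C_2+1)$, and then take $T$ such that $\Theta C_3e^{-\delta T}\leq\varepsilon$. By \eqref{n_bound} and \eqref{G_bound},
\begin{align*}
\e[\cD(J(T)P)]\leq\e[n+\Theta r(G')]\leq(1-\varepsilon)d+(C_2+1)g+C\eta k.
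\end{align*}
Since $C_2+1\leq(1-\varepsilon)\Theta$, this is the assertion.
\end{proof}

\subsubsection*{Proof of Theorem \ref{main_1}}

Fix $\Theta$, $T$ and $\varepsilon$ as in Lemma \ref{Lem_defect}. Let $P$ be as in \eqref{MET}, and put $P_j:=J(jT)P$. The process $X$ is stationary and $P_j$ is $\mathscr{F}_{jT}$-measurable. So the lemmas above apply on each interval $[jT,(j+1)T]$. By Lemma \ref{Lem_defect} and \eqref{r_D},
\begin{align*}
\limsup_{j\to\infty}\e[r(P_j)]\leq C\eta k.
\end{align*}
Let $Y_j$ be the matrix of Lemma \ref{Lem_Gram} for this interval and for a $q_{X(jT)}$-orthonormal basis of $P_j$. That lemma, with $I=I'=\{1,\dots,k\}$, gives
\begin{align}\label{Y_close}
\limsup_{j\to\infty}\e[|Y_j-\Id|^2]\leq C\eta k.
\end{align}

By \eqref{J_bound}, the eigenvalues of $Y_j$ are at least $e^{-\xi_j}$, where
\begin{align*}
\xi_j:=1+C\int_{jT}^{(j+1)T}(1+\|X(s)\|^p)\rd s.
\end{align*}
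Theorem \ref{Thm_static} gives $\e[\xi_j^2]\leq C$. For $y\geq e^{-\xi_j}$ we have $|\log y|\leq2\xi_j|y-1|$, as one sees by treating $y\geq1/2$ and $y<1/2$ separately. Hence $|\log\det Y_j|\leq2\xi_j\sqrt k\,|Y_j-\Id|$, and \eqref{Y_close} gives
\begin{align*}
\limsup_{j\to\infty}\e[|\log\det Y_j|]\leq C\sqrt\eta\,k.
\end{align*}

The number $e^{2k\Lambda T}\det Y_j$ is the square of the volume factor of the flow from $(P_j,q_{X(jT)})$ to $(P_{j+1},q_{X((j+1)T)})$. These factors multiply, and $q_X$ is comparable to the Euclidean inner product. Thus
\begin{align*}
\Big|2\log\det(J(nT)|_P)-2k\Lambda nT-\sum_{j=0}^{n-1}\log\det Y_j\Big|\leq Ck.
\end{align*}
Put $\Sigma_k:=\lambda_1^N+\dots+\lambda_k^N$. Taking expectations, dividing by $2nT$ and using \eqref{MET}, we obtain
\begin{align}\label{sum_bound}
|\Sigma_k-k\Lambda|\leq C\sqrt\eta\,k.
\end{align}

If $2k\leq N^2$, then $\Sigma_{2k}-\Sigma_k\leq k\lambda_k^N\leq\Sigma_k$. Applying \eqref{sum_bound} to $k$ and to $2k$ gives $|\lambda_k^N-\Lambda|\leq C\sqrt\eta$, which implies the stated bound. If $2k>N^2$, the bound follows from $|\lambda_k^N|\leq C$.
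\qed

\subsubsection*{Proof of Theorem \ref{main_2}}

The lower bound follows from $\lambda_1^N\geq\lambda_N^N$ and Theorem \ref{main_1}. The last assertion follows from the two bounds and Lemma \ref{Lem_comp} (ii), (iii). It remains to prove the upper bound.

Fix $\lambda>\max\{\Lambda,\gamma_1\}$ and an arbitrary $T>0$. Let $v$ be an $\mathscr{F}_0$-measurable unit vector, and now put $v(t):=J(t)v$. Below, $o(1)$ tends to zero as $N\to\infty$, uniformly in $v$ and in $t\leq T$.

Let $f\in\mathcal{P}_1$ extend an eigenfunction of $L_1$ with eigenvalue $\gamma\leq\gamma_1$, and put
\begin{align*}
\zeta_f(t):=N^{-1/2}Q_f(X(t);v(t))=N^{-1/2}\sum_if(x_i)v(t)_{ii}.
\end{align*}
Then $|\zeta_f(0)|\leq\sup|f|$. By Lemma \ref{Lem_Ito}, the drift of $\zeta_f$ differs from $\gamma\zeta_f$ by at most $C_f\,\omega(X(t))|v(t)|$. By (R2) and \eqref{basis}, its quadratic variation grows at a rate at most $C_fN^{-2}|v(t)|^2$. Therefore
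\begin{align}\label{zeta}
\e[\zeta_f(t)^2]\leq C_fe^{2\gamma_1t}+o(1).
\end{align}

Choose $\varepsilon'>0$ with $\Lambda+\varepsilon'/c_0<\lambda$. By Lemma \ref{Lem_spec} (i), there is a finite sum $\sum_lf_l\otimes g_l$ of products of such eigenfunctions that is within $\varepsilon'$ of $\Gamma$ on $S^2$. By \eqref{Gamma} and the inequality $(\sum_i|v_{ii}|)^2\leq N|v|^2$,
\begin{align*}
\frac1N|Z_\Phi(X(t);v(t),v(t))|\leq\big(\varepsilon'+C_\lambda\,\omega(X(t))\big)|v(t)|^2+\sum_l|\zeta_{f_l}(t)\zeta_{g_l}(t)|.
\end{align*}
Here $C_\lambda$ depends only on $V$ and $\lambda$. By Lemma \ref{Lem_Ito} and \eqref{zeta}, the function $y(t):=\e[q_{X(t)}(v(t),v(t))]$ satisfies
\begin{align*}
y'(t)\leq2\lambda y(t)+C_\lambda e^{2\gamma_1t}+o(1).
\end{align*}
Since $\gamma_1<\lambda$, Gronwall's inequality gives $\e[|J(T)v|^2]\leq C_\lambda e^{2\lambda T}+o(1)$.

Apply this estimate and Jensen's inequality on each interval $[jT,(j+1)T]$, with the normalized vector at time $jT$ as initial value. By \eqref{MET} with $k=1$,
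\begin{align*}
\limsup_{N\to\infty}\lambda_1^N\leq\lambda+\frac{\log C_\lambda}{2T}.
\end{align*}
Let $T\to\infty$, and then let $\lambda$ decrease to $\max\{\Lambda,\gamma_1\}$.
\qed

\subsubsection*{Proof of Theorem \ref{main_4}}

The function $V''$ is convex, so $\lambda_1^N\to\Lambda$ by Theorem \ref{main_2}. If $c>2$, then $\Lambda>0$ by Lemma \ref{Lem_comp} (iv).

Let $c<2$. We use \eqref{quartic} and rescale $S$ to $[-2,2]$. In the rescaled variables, $a^2(V''(x)+V''(y)-2W)$ becomes $a^4(x-y)^2$. Put $w(x):=x^2+b^2$ and $\mathcal{N}:=-A_\sigma$. Write a smooth symmetric function as $F(x,y)=u(x,y)/(w(x)w(y))$. Then \eqref{L1_onecut} and the identity $w(x)+w(y)-(x-y)^2=2(b^2+xy)$ give $-\iint FL_2F\rd\mu^{\otimes2}=2a^{10}\mathcal{Q}(u)$, where
\begin{align*}
\mathcal{Q}(u):=\iint\left\{\frac{u\,\mathcal{N}_xu}{w(y)}+\frac{(b^2+xy)u^2}{w(x)w(y)}\right\}\sigma(\mathrm{d}x)\sigma(\mathrm{d}y).
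\end{align*}
Define $t\in(0,1)$ by $b^2=t^2/(1-t)$, and put $s_j:=\int x^jw(x)^{-1}\sigma(\mathrm{d}x)$. The Stieltjes transform of $\sigma$ gives
\begin{align}\label{s_j}
b^2s_0=t,\qquad s_2=1-t,\qquad s_4=1-t^2.
\end{align}

Suppose that $1.91\leq c<2$. Then $b^2\leq1/20$ by \eqref{quartic}, so $t\leq1/5$. Take
\begin{align*}
u=(1-xy)^2=(1+y^2)U_0(x)-2yU_1(x)+y^2U_2(x).
\end{align*}
Then $\int u\,\mathcal{N}_xu\,\sigma(\mathrm{d}x)=4y^2+2y^4$, and \eqref{s_j} gives
\begin{align*}
\mathcal{Q}(u)&=4s_2+2s_4+b^2(s_0^2+6s_2^2+s_4^2)-4s_2^2-4s_4^2\\
&=(1-t)(-1+2t+11t^2+6t^3+t^4)<0.
\end{align*}
Hence $\Lambda>0$.

Suppose next that $c\leq1.38$, so that $b^2>3/8$. Let $u$ correspond to $F=\Phi$. The top eigenvalue is simple, so $u(-x,-y)=u(x,y)$. Thus $u=u_0+u_1$, where $u_0>0$ is even in each variable, $u_1$ is odd in each variable, and both are symmetric. Since $\mathcal{N}\geq1$ on odd functions,
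\begin{align*}
\mathcal{Q}(u)\geq\iint\left\{\frac{u_0\,\mathcal{N}_xu_0}{w(y)}+\frac{(x^2+y^2+4b^2)u_1^2+4xyu_0u_1+2b^2u_0^2}{2w(x)w(y)}\right\}\rd\sigma^{\otimes2}.
\end{align*}
We minimize pointwise in $u_1$, and use
\begin{align*}
\frac{4x^2y^2}{x^2+y^2+4b^2}\leq\frac{(x^2+y^2)^2}{x^2+y^2+4b^2}\leq\frac{x^4}{x^2+2b^2}+\frac{y^4}{y^2+2b^2}.
\end{align*}
By symmetry and the identity $b^2(x^2+2b^2)-x^4=(2b^2-x^2)w(x)$, we get
\begin{align*}
\mathcal{Q}(u)\geq\int\frac{\sigma(\mathrm{d}y)}{w(y)}\int\left\{u_0\,\mathcal{N}_xu_0+\frac{2b^2-x^2}{2b^2+x^2}\,u_0^2\right\}\sigma(\mathrm{d}x).
\end{align*}
For an even function $f$ we have $\int f\mathcal{N}f\rd\sigma\geq2\int f^2\rd\sigma-2(\int f\rd\sigma)^2$. With $f=u_0(\cdot,y)$, the inner integral is therefore at least
\begin{align*}
\int\psi f^2\rd\sigma-2\Big(\int f\rd\sigma\Big)^2\geq\Big(1-2\int\frac{\mathrm{d}\sigma}{\psi}\Big)\int\psi f^2\rd\sigma,\qquad\psi(x):=\frac{x^2+6b^2}{x^2+2b^2}.
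\end{align*}
By \eqref{s_j} with $6b^2$ in place of $b^2$, we have $\int\psi^{-1}\rd\sigma=1-2t'/3$, where $6b^2=t'^2/(1-t')$. Since $6b^2>9/4$, we have $t'>3/4$, and so $\int\psi^{-1}\rd\sigma<1/2$. Hence $\mathcal{Q}(u)>0$, that is, $\Lambda<0$.
\qed

\subsubsection*{Proof of Corollary \ref{main_3}}

Assertion (iii) is Lemma \ref{Lem_comp} (iv). If $\Lambda<0$, then $S$ is connected by (iii), and $\gamma_1<0$ by Lemma \ref{Lem_comp} (ii). So (i) follows from Theorem \ref{main_2}.

For (ii), let $C$ be the constant of Theorem \ref{main_1}, and choose $\theta\in(0,1)$ with $C\theta^{1/8}\leq\Lambda/4$. That theorem, with $k=\lfloor\theta N^2\rfloor$, gives $\lambda_k^N\geq\Lambda/2$ for large $N$. The same holds for smaller $k$ by monotonicity. The upper bounds of order $N^2$ follow from $|\lambda_k^N|\leq C$.
\qed

\end{document}
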